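# Sharp size estimates for circulant embedding of stationary Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact sampling of stationary Gaussian random fields on uniform grids by circulant embedding. The method needs a nonnegative definite circulant matrix that contains the covariance matrix, and the size of this matrix governs the cost. Sufficient sizes are known, but matching necessary ones have been missing. We determine the size in both classical versions of the problem by comparing the embedding with a folded covariance. For embedding by padding, we show that success on fine grids is decided by the flux of the covariance through one face of the box. For Matérn fields with smoothness $\nu$ and scaling parameter $\kappa$, the half-period must grow like $(2\nu+d-2)\kappa^{-1}\log(1/h)$ as the mesh size $h$ decreases, and we locate the threshold up to $o(1)$. If the added entries are free, we show that the worst-case size for large Toeplitz matrices of order $n+1$ and condition number $\chi$ is $n(\frac{\pi}{2}\sqrt\chi+O(1))$. This replaces the bound $O(n^{5/4}\sqrt\chi)$ of Newsam and Dietrich by an optimal one.

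## 1. Introduction

Stationary Gaussian random fields model spatial uncertainty in hydrology, geostatistics, cosmology and many other areas. Monte Carlo computations need many realizations on fine grids, where a direct factorization of the covariance matrix is too expensive. On uniform grids the standard remedy is *circulant embedding* [7, 20]. The covariance matrix is placed inside a larger circulant matrix, which the Fast Fourier Transform (FFT) diagonalizes. The samples are exact provided that no eigenvalue is negative. One therefore needs to know how large the circulant matrix must be. This question has been studied in two forms.

In the first form, called *padding*, the added entries are further values of the same covariance function. Wood and Chan [20] showed that enough padding succeeds if the covariance is summable and its spectral density is positive. Graham, Kuo, Nuyens, Scheichl and Sloan [11] quantified this for Matérn fields with correlation length $\rho$ and smoothness $\nu\ge 1/2$. They proved that a half-period $\ell$ with
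$$
\ell/\rho\ \ge\ C_1+C_2\,\nu^{1/2}\log\max\{\rho/h,\ \nu^{1/2}\}
$$
suffices, where the constants are unspecified. Bachmayr, Graham, Nguyen and Scheichl [2] extended the analysis to $\nu<1/2$ and observed numerically that the logarithm is needed. Qualitative obstructions are known on the circle [5, 9], and smooth modifications of the covariance were designed to avoid negative eigenvalues [1, 10, 19]. To our knowledge, however, neither a matching lower bound nor the position of the threshold has been established.

In the second form the added entries are *free*. Dembo, Mallows and Shepp [6] proved that a positive definite Toeplitz matrix of order $n+1$ with condition number $\chi$ has an embedding of size $O(n^2\chi)$. Newsam and Dietrich [16] improved this to $O(n^{5/4}\sqrt\chi)$ and showed that the technique of [6] can give no more. We know of no later improvement.

In this paper we settle both forms of the question. We borrow the main idea from the analysis of PDE-based sampling by Khristenko, Scarabosio, Swierczynski, Ullmann and Wohlmuth [13], which extends the *folded covariance* of [14]. By Poisson summation, sampling a spectral density gives a valid periodic covariance, equal to the original one plus its translated images. In [13] the images are an error term and are bounded in the maximum norm. We use them in two other ways.

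A padded embedding is the folded covariance with its images removed, so we compute the spectrum of the images. This gives a sharp criterion for scale mixtures of Gaussian kernels, including the Matérn, powered exponential and Cauchy families. With free entries, we instead apply a window which keeps all images away from the prescribed entries, and we compensate for the window in advance. This gives the optimal size, including its leading constant.

We introduce the two embeddings and derive an eigenvalue formula in Section 2. Section 3 contains the main results. Long-range and Gaussian covariances are treated in Section 4. Section 5 compares the theory with a solvable case, and Section 6 concludes.

## 2. Sampling by circulant embedding

### 2.1. Formulation on the full lattice

For the analysis of padding, let $d\ge1$ and let the covariance have the form
$$
\mathcal C(x)=\int e^{-t\|x\|^2}\,\mu(dt),\qquad x\in\mathbb R^d, \tag{2.1}
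$$
where $\mu$ is a finite positive measure on $(0,\infty)$. These are the continuous isotropic covariances which vanish at infinity and are valid in every dimension [18]. The spectral density is
$$
f(\omega)=\int(\pi/t)^{d/2}e^{-\|\omega\|^2/(4t)}\,\mu(dt). \tag{2.2}
$$
Except in Section 4.2, we assume that
$$
f(\omega)\sim b\,\|\omega\|^{-2\alpha}\quad\text{as }\|\omega\|\to\infty,\qquad b>0,\quad\alpha>1. \tag{2.3}
$$
Since $f$ is integrable we have $2\alpha>d$, so the condition $\alpha>1$ is automatic for $d\ge2$.

The Matérn covariance has the form (2.1), with
$$
f(\omega)=b\,(\kappa^2+\|\omega\|^2)^{-\alpha},\qquad \alpha=\nu+d/2,\qquad\kappa=\sqrt{2\nu}/\rho .
$$
Only the case $d=1$, $\nu\le1/2$ is excluded. There the covariance is convex on $[0,\infty)$ and needs no padding [7].

The powered exponential covariance $e^{-\|x\|^a}$ and the Cauchy covariance $(1+\|x\|^a)^{-\beta/a}$, with $0<a<2$ and $\beta>0$, also have the form (2.1). For them Karamata's Tauberian theorem [3] gives $\mu((t,\infty))\sim\mathrm{const}\cdot t^{-a/2}$. Hence (2.3) holds with $2\alpha=a+d$, provided that $a+d>2$.

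On the lattice $h\mathbb Z^d$ the field has the aliased spectral density
$$
S(\omega)=\sum_{r\in\mathbb Z^d}f(\omega+2\pi r/h).
$$
We write $f^\ell$ and $S^\ell$ for the functions obtained by restricting $\mu$ to $t\ge\ell^{-2}$, and we set
$$
Z(\xi)=\sum_{r\in\mathbb Z^d}\|\xi+2\pi r\|^{-2\alpha}.
$$

Fix $\ell_0>0$, the side length of the sampling domain. Unless stated otherwise, $c$ denotes positive constants depending only on $d$, $\mathcal C$ and $\ell_0$. The symbol $o(\cdot)$ refers to $h\to0$, uniformly in $\ell\ge\ell_0$ and in the frequencies considered.

The difference $f-f^{\ell_0}$ decays faster than any power. Thus $f^{\ell_0}$ is continuous and positive, and it satisfies (2.3). Since $S^{\ell_0}\le S^\ell\le S$, we obtain for $\omega\in[0,\pi/h]^d$ and every fixed $\delta>0$ that
$$
S^\ell(\omega)\ge c\,(1+\|\omega\|)^{-2\alpha}, \tag{2.4}
$$
$$
S^\ell(\omega),\ S(\omega)=(1+o(1))\,b\,h^{2\alpha}Z(h\omega)\qquad\text{if }h\omega_1\ge\delta. \tag{2.5}
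$$

### 2.2. Formulation on a periodic grid

We distinguish two embeddings.

**(P) Padded embedding.** Let $\ell=mh\ge\ell_0$ with $m\in\mathbb N$. The values $\mathcal C(hk)$, $k\in\{-m+1,\dots,m\}^d$, are extended $2m$-periodically and generate a $d$-level circulant matrix. This matrix contains the covariance matrix of the grid points in $[0,\ell_0]^d$. Up to the factor $h^d$, and ignoring multiplicities, its eigenvalues are
$$
\Lambda(\omega)=h^d\sum_{k\in\{-m+1,\dots,m\}^d}\mathcal C(hk)\,e^{-\mathrm ihk\cdot\omega},\qquad\omega=\frac{\pi j}{\ell},\quad j\in\{0,\dots,m\}^d. \tag{2.6}
$$
We call $\ell$ *admissible* if none of them is negative.

**(F) Free embedding.** Let $T=(c_{j-k})_{j,k=0}^n$, $n\ge1$, be any Hermitian positive definite Toeplitz matrix. The entries $c_k$ may be square blocks, which covers multivariate series. An *embedding of size* $M>n$ is a nonnegative definite circulant matrix with $M\times M$ blocks whose leading principal submatrix is $T$.

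### 2.3. Eigenvalues of the embedding

Let $(c_k)_{k\in\mathbb Z}$ be absolutely summable, and let $c^M_k=\sum_{r\in\mathbb Z}c_{k+rM}$ be the folded sequence. Then
$$
\sum_{k=0}^{M-1}c^M_k\,e^{-2\pi\mathrm ijk/M}=\sum_{k\in\mathbb Z}c_k\,e^{-2\pi\mathrm ijk/M}. \tag{2.7}
$$
Hence folding a positive definite sequence always gives a nonnegative definite circulant matrix. The padded embedding keeps only the term $r=0$.

To isolate the images, let $g_t(x)=e^{-tx^2}$ and define, for scalar $\omega$,
$$
p_t(\omega)=h\sum_{k=-m+1}^{m}g_t(kh)\cos(kh\omega),\qquad
q_t(\omega)=h\sum_{k\in\mathbb Z}g_t(\ell+|k|h)\cos(kh\omega),
$$
$$
s_t(\omega)=\sqrt{\pi/t}\,\sum_{r\in\mathbb Z}e^{-(\omega+2\pi r/h)^2/(4t)}.
$$

**Theorem 2.1.** *For the frequencies in (2.6),*
$$
\Lambda(\omega)=\int\prod_{i=1}^dp_t(\omega_i)\,\mu(dt),\qquad
S(\omega)=\int\prod_{i=1}^ds_t(\omega_i)\,\mu(dt),
$$
*and*
$$
p_t(\omega_i)=s_t(\omega_i)-(-1)^{j_i}q_t(\omega_i). \tag{2.8}
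$$

*Proof.* The first two identities follow from (2.1) and (2.2), because the Gaussian factorizes. The sine terms in (2.6) cancel by symmetry and because $\sin(\pi j_i)=0$.

Poisson summation gives $s_t(\omega_i)=h\sum_{k\in\mathbb Z}g_t(kh)\cos(kh\omega_i)$. By (2.7), this is the eigenvalue of the folded Gaussian. The terms missing from $p_t$ are those with $k>m$ or $k\le-m$. Since $\cos((m+k)h\omega_i)=(-1)^{j_i}\cos(kh\omega_i)$, they add up to $(-1)^{j_i}q_t(\omega_i)$. ∎

**Remark 2.2.** The sequence in $q_t$ has a corner at $k=0$. Its transform therefore decays only like $\omega^{-2}$, whereas $f$ decays like $\|\omega\|^{-2\alpha}$. Images which are negligible in the maximum norm can thus dominate the spectrum at high frequencies.

## 3. Size estimates for the embedding

### 3.1. Padded embedding

The strength of the corner is measured by the flux of $-\nabla\mathcal C$ through one face of the box $[-\ell,\ell]^d$,
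$$
\Phi(\ell)=-\int_{[-\ell,\ell]^{d-1}}\partial_1\mathcal C(\ell,y)\,dy=\int\gamma_t\,v_t^{d-1}\,\mu(dt), \tag{3.1}
$$
where
$$
\gamma_t=2t\ell e^{-t\ell^2},\qquad v_t=\int_{-\ell}^{\ell}g_t(x)\,dx .
$$
For $d=1$ this means $\Phi=-\mathcal C'$. The function $\Phi$ is continuous and positive. We also put
$$
D(\omega)=\frac{1-\cos h\omega}{h^2},\qquad\Psi=\Phi(\ell)+\ell^{-2}h^{2\alpha},
$$
and note that $2\omega^2/\pi^2\le D(\omega)\le\omega^2/2$ on $[0,\pi/h]$.

Clearly $\Lambda(0)>0$. By symmetry it is then enough to consider $j_1\ge\dots\ge j_d$ with $j_1\ge1$. Theorem 2.1 and Lemma A.1 in the Appendix give the following bounds.

**Corollary 3.1.** *Let $D=D(\omega_1)$. For small $h$,*
$$
D\Lambda(\omega)\ge DS^\ell(\omega)-c\Psi. \tag{3.2}
$$
*If $h\omega_1\ge\delta$ for a fixed $\delta>0$, then moreover*
$$
D\Lambda(\omega)\ge DS^\ell(\omega)-\Phi(\ell)-o(\Psi), \tag{3.3}
$$
$$
D\Lambda(\omega)\ge DS^\ell(\omega)-o(\Psi)\qquad\text{if }d\ge2\text{ and }\omega_2>h^{-1/2}, \tag{3.4}
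$$
$$
D\Lambda(\omega)\le DS(\omega)-\Phi(\ell)+o(\Psi)\qquad\text{if }j_1\text{ is even and }j_2=\dots=j_d=0. \tag{3.5}
$$

*Proof.* Call $t$ *large* if $t\ell>h^{-1/2}$. We always have $\gamma_t\le2\ell^{-1}e^{-t\ell^2/2}$ and $v_t,\,p_t(0)\le2\ell$. For large $t$ it follows that
$$
\gamma_t\max\{v_t,p_t(0)\}^{d-1}\le2^d\ell^{d-2}\exp(-\tfrac12\ell h^{-1/2})=o(\ell^{-2}h^{2\alpha}).
$$
For the other $t$ we have $v_t\ge\frac2e\min\{\ell,t^{-1/2}\}\ge ch^{1/4}$, so (A.3) gives $p_t(0)=(1+o(1))v_t$. Therefore
$$
\int\gamma_t\,p_t(0)^{d-1}\mu(dt)=\Phi(\ell)+o(\Psi), \tag{3.6}
$$
and the large $t$ contribute $o(\Psi)$ to this integral.

Let $P_t=\prod_{i\ge2}p_t(\omega_i)$, so that $|P_t|\le p_t(0)^{d-1}$. By Theorem 2.1,
$$
\Lambda(\omega)=I_1-(-1)^{j_1}I_2,\qquad I_1=\int s_t(\omega_1)P_t\,\mu(dt),\qquad I_2=\int q_t(\omega_1)P_t\,\mu(dt).
$$
From (A.4), (A.2) and (3.6) we get
$$
DI_1\ge DS^\ell(\omega)-\frac{c\Psi}{\omega_1\ell}. \tag{3.7}
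$$
From (A.1) and (3.6) we get $D|I_2|\le c\Psi$. Since $\omega_1\ell\ge\pi$, this proves (3.2).

Now let $h\omega_1\ge\delta$. The last term in (3.7) is then $o(\Psi)$. If $t$ is not large,
$$
\frac{1+t\ell^2}{\omega_1\ell}\le\frac h\delta\big(\ell_0^{-1}+h^{-1/2}\big)=o(1).
$$
Thus (A.1) yields
$$
DI_2=\int\gamma_tP_t\,\mu(dt)+o(\Psi). \tag{3.8}
$$
Together with (3.6) and (3.7), this proves (3.3).

If $\omega_2>h^{-1/2}$ and $t$ is not large, then (A.3) gives $|p_t(\omega_2)|\le\pi h^{1/2}=o(v_t)$. The integral in (3.8) is therefore $o(\Psi)$, which proves (3.4).

In the setting of (3.5) we have $P_t=p_t(0)^{d-1}\le s_t(0)^{d-1}$. Hence $I_1\le S(\omega)$, while $DI_2=\Phi(\ell)+o(\Psi)$ by (3.6) and (3.8). ∎

We define
$$
A=A(d,\alpha)=\min_{0<\xi\le\pi}\ (1-\cos\xi)\,Z(\xi,0,\dots,0). \tag{3.9}
$$
The function being minimized is continuous and positive. It tends to infinity at zero because $\alpha>1$, so the minimum is attained at some $\xi_*>0$.

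**Theorem 3.2 (Main result for padding).** *Assume (2.1) and (2.3), and let $0<\varepsilon<1$. There is $h_0>0$ such that the following holds for all $h\le h_0$ and all $\ell=mh\ge\ell_0$.*

*(i) If $\Phi(\ell)\ge(1+\varepsilon)\,A\,b\,h^{2\alpha-2}$, the padded embedding has a negative eigenvalue.*

*(ii) If $\Phi(\ell)\le(1-\varepsilon)\,A\,b\,h^{2\alpha-2}$ and $\mathcal C$ is integrable, the padded embedding is positive definite.*

*Proof.* (i) Choose an even $j_1\le m$ with $|\pi j_1/m-\xi_*|\le2\pi/m$, and let the other $j_i$ vanish. Since $m\ge\ell_0/h$, we have $h\omega_1\to\xi_*$. Then (3.5) and (2.5) give, for small $h$,
$$
D\Lambda(\omega)\le(1+o(1))Abh^{2\alpha-2}-(1-o(1))\Phi(\ell)<0 .
$$

(ii) The hypothesis implies $\Psi\le ch^{2\alpha-2}$. It also forces $\ell\to\infty$ as $h\to0$, because $\Phi$ is continuous and positive. We distinguish three frequency ranges.

First let $\pi/\ell\le\omega_1\le1$. Integrability of $\mathcal C$ means that $\int t^{-d/2}\mu(dt)<\infty$. Using $v_t\le\sqrt{\pi/t}$ and dominated convergence, we find
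$$
\ell^2\Phi(\ell)\le c\int(t\ell^2)^{3/2}e^{-t\ell^2}\,t^{-d/2}\mu(dt)\to0 .
$$
Thus $\Psi/D\le\ell^2\Psi/2\to0$, whereas $S^\ell(\omega)\ge c$ by (2.4). Now (3.2) gives $\Lambda(\omega)>0$.

Next let $1\le\omega_1\le\delta/h$. By (2.4),
$$
DS^\ell(\omega)\ge c\,\omega_1^{2-2\alpha}\ge c\,\delta^{2-2\alpha}h^{2\alpha-2}.
$$
Since $\alpha>1$, we can fix $\delta$ so small that the right-hand side of (3.2) is positive.

Finally let $h\omega_1\ge\delta$. Then $DS^\ell(\omega)\ge ch^{2\alpha-2}$ by (2.4), so (3.4) settles the case $\omega_2>h^{-1/2}$. Otherwise $h\omega_i\le h^{1/2}$ for all $i\ge2$, and uniform continuity gives $Z(h\omega)=(1+o(1))Z(h\omega_1,0,\dots,0)$. By (2.5), (3.3) and (3.9),
$$
D\Lambda(\omega)\ge(\varepsilon-o(1))Abh^{2\alpha-2}>0 .\qquad∎
$$

Admissibility need not be monotone in $\ell$. We therefore write $\ell_-(h)$ for the smallest admissible value, and $\ell_+(h)$ for the smallest value from which on all values are admissible.

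**Corollary 3.3.** *Consider the Matérn covariance with $\alpha=\nu+d/2>1$, and let $y=(2\nu+d-2)\log\frac1{\kappa h}$. As $h\to0$,*
$$
\kappa\,\ell_\pm(h)=y+(\alpha-1)\log y-\log\big(2^\alpha\,\Gamma(\alpha)\,A\big)+o(1). \tag{3.10}
$$

*Proof.* The integral of $\mathcal C$ over the whole hyperplane $x_1=\ell$ equals
$$
\frac b{2\pi}\int_{\mathbb R}\frac{e^{\mathrm i\omega\ell}\,d\omega}{(\kappa^2+\omega^2)^\alpha}
=b\,\kappa^{1-2\alpha}\,\frac{(\kappa\ell)^{\alpha-1/2}\mathcal K_{\alpha-1/2}(\kappa\ell)}{2^{\alpha-1/2}\sqrt\pi\,\Gamma(\alpha)},
$$
where $\mathcal K$ is the modified Bessel function of the second kind. We differentiate in $\ell$, using $(z^\lambda\mathcal K_\lambda)'=-z^\lambda\mathcal K_{\lambda-1}$ and $\mathcal K_\lambda(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$. Points of the hyperplane outside the face have norm at least $\sqrt2\,\ell$, so they contribute $O(e^{-1.4\kappa\ell})$ to the flux. Hence
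$$
\Phi(\ell)\sim b\,\kappa^{2-2\alpha}\,\frac{(\kappa\ell)^{\alpha-1}e^{-\kappa\ell}}{2^\alpha\Gamma(\alpha)}\qquad(\ell\to\infty).
$$
Consequently, all solutions $\ell\ge\ell_0$ of $\Phi(\ell)=(1\pm\varepsilon)Abh^{2\alpha-2}$ have the expansion (3.10) with the additional term $-\log(1\pm\varepsilon)$. Apply Theorem 3.2 and let $\varepsilon\to0$. ∎

**Remark 3.4.** The logarithmic growth in [2, 11] is thus necessary. For $N$ grid points in a fixed domain, the smallest admissible padded embedding has order $N(\log N)^d$ points.

For the powered exponential covariance we have $\log\Phi(\ell)\sim-\ell^a$, and Theorem 3.2 gives $\ell_\pm\sim\big((a+d-2)\log(1/h)\big)^{1/a}$.

### 3.2. Free embedding

We now turn to (F). Below we divide by a window and later multiply by it again. This step is analogous to the polynomial kernel method for sums of squares; see, e.g., [8].

We also use the sharp large sieve inequality [15]. It states that if the points $\xi_i$ are $\delta$-separated modulo one, then
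$$
\sum_i\Big|\sum_{k=0}^nz_ke^{2\pi\mathrm ik\xi_i}\Big|^2\le(n+\delta^{-1})\sum_{k=0}^n|z_k|^2. \tag{3.11}
$$

**Theorem 3.5 (Main result for free entries).** *Let $\chi>1$.*

*(i) Every matrix $T$ as in (F) with spectral condition number at most $\chi$ has an embedding of every size*
$$
M\ge n\Big(\frac\pi2\sqrt{\chi+1}+1\Big).
$$
*The embedding can be chosen real if $T$ is real.*

*(ii) For all $n\ge n_0(\chi)$ there is such a matrix, with real scalar entries, which has no embedding of any size*
$$
M\le n\Big(\frac\pi2\sqrt{\chi-1}-5\Big).
$$

*Proof of (i).* Normalize $T$ so that $I\le T\le\chi I$, and put $L=M-n$. Let $\varphi(x)=\sqrt2\cos\pi x$ for $|x|\le1/2$ and $\varphi(x)=0$ otherwise. Bohman's window [4] is $W=\varphi*\varphi$. It vanishes for $|x|\ge1$. By Plancherel's theorem, $W(x)=\int e^{\mathrm i\tau x}\lambda(d\tau)$ for a symmetric probability measure $\lambda$ with
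$$
\int\tau^2\lambda(d\tau)=\|\varphi'\|_{L^2}^2=\pi^2 .
$$

Set $w_k=W(k/L)$, and let $\mathcal W$ be the map which multiplies block $(j,k)$ of a matrix by $w_{j-k}$. Let $H$ be block diagonal with blocks $\frac{j-n/2}{L}I$, $0\le j\le n$. Then
$$
\mathcal WY=\int e^{\mathrm i\tau H}\,Y\,e^{-\mathrm i\tau H}\,\lambda(d\tau).
$$
The second $\tau$-derivative of the integrand has spectral norm $\|[H,[H,Y]]\|\le(n/L)^2\|Y\|$. Taylor's formula and the symmetry of $\lambda$ give
$$
\|\mathcal WY-Y\|\le\eta\|Y\|,\qquad\eta=\frac{\pi^2n^2}{2L^2}\le\frac2{\chi+1}<1 .
$$
Thus $\mathcal W$ is invertible, and $\|\mathcal W^{-1}-\mathrm{id}\|\le\eta/(1-\eta)\le2/(\chi-1)$.

The matrix $\tilde T=\mathcal W^{-1}T$ is Hermitian and Toeplitz, with entries $\tilde c_k=c_k/w_k$. Since $\mathcal WI=I$,
$$
\|\tilde T-T\|=\big\|(\mathcal W^{-1}-\mathrm{id})\big(T-\tfrac{\chi+1}2I\big)\big\|\le1 .
$$
It follows that $\tilde T\ge0$.

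We next extend $\tilde c$ in the classical way. Factor $\tilde c_{j-k}=V_j^*V_k$, where the $V_k$ map into a finite-dimensional space. By the Toeplitz structure, $\sum_{k<n}V_kz_k\mapsto\sum_{k<n}V_{k+1}z_k$ is a well-defined isometry, and it extends to a unitary map $U$. Then $\tilde c_k=V_0^*U^{-k}V_0$ defines a positive definite extension to all $k\in\mathbb Z$.

The product $w_k\tilde c_k$ is positive definite. It equals $c_k$ for $|k|\le n$ and vanishes for $|k|\ge L$. Fold it with period $M$. By (2.7), the resulting circulant matrix is nonnegative definite. For $|k|\le n$ and $r\ne0$ we have $|k+rM|\ge L$, so no image changes a prescribed entry. If $T$ is real, take the entrywise real part.

*Proof of (ii).* Let $X\subset\mathbb R$ be a symmetric, $n$-periodic, $1$-separated set, to be chosen below. Define
$$
c_k=\delta_{k0}+\frac{\chi-1}{2n}\sum_{x\in X\cap[0,n)}e^{2\pi\mathrm ikx/n},\qquad|k|\le n .
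$$
The matrix $T$ is real, and (3.11) with $\delta=1/n$ gives $I\le T\le\chi I$.

We first derive a necessary condition. Suppose that $T$ has an embedding of size $M$, with eigenvalues $\lambda_j\ge0$. Then $c_k=M^{-1}\sum_j\lambda_je^{2\pi\mathrm ijk/M}$ for $|k|\le n$. Let $F$ be real and continuous with $F(x)=O(x^{-2})$, and assume that $\hat F(\tau)=\int F(x)e^{-2\pi\mathrm i\tau x}dx$ is supported in $[-1,1]$. Folding $F$ gives
$$
n\sum_{r\in\mathbb Z}F(x+rn)=\sum_{|k|\le n}\hat F(k/n)\,e^{2\pi\mathrm ikx/n}.
$$
Evaluating $\sum_k\hat F(k/n)c_k$ with both expressions for $c_k$, we conclude that
$$
F\ge0\text{ on }\tfrac nM\mathbb Z\quad\Longrightarrow\quad\int F+\frac{\chi-1}2\sum_{x\in X}F(x)\ge0. \tag{3.12}
$$

We now construct a test function for each $M$. Put $Q=\frac\pi2\sqrt{\chi-1}$, let $n<M\le(Q-5)n$, and set
$$
R=\lfloor M/n\rfloor+2,\qquad\theta=\frac{Rn}M,\qquad G_M=\frac n{2M}+\theta\mathbb Z .
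$$
Then $3\le R\le Q-3$ and $(R-2)/R\le1/\theta\le(R-1)/R$. In particular $1<\theta\le3$. Let $E\ge0$ be the Fejér kernel with $\hat E(\tau)=(1-R|\tau|)_+$. For $x_0\in G_M$ define
$$
F(x)=E(x-x_0)\Big(\cos\frac\pi R-\cos\frac{2\pi(x-x_0)}\theta\Big).
$$
Its transform is supported in $[-1,1]$, because $1/\theta+1/R\le1$. On $\frac nM\mathbb Z$ the argument of the second cosine is an odd multiple of $\pi/R$, so $F\ge0$ there.

Since $1/\theta\ge1/R$, we have $\int F=\cos(\pi/R)$, and Poisson summation gives $\sum_{x\in G_M}E(x-x_0)=1/\theta$. Using $\cos2z\le\cos^2z$ and $\tan z\ge z$, we obtain
$$
\int F+\frac{\chi-1}2\sum_{x\in G_M}F(x)
=\cos\frac\pi R-\frac{\chi-1}\theta\sin^2\frac\pi{2R}
\le\cos^2\frac\pi{2R}\,\Big(1-\frac{Q^2(R-2)}{R^3}\Big). \tag{3.13}
$$
Here $Q^2(R-2)\ge(R+3)^2(R-2)>R^3$. Only finitely many $R$ occur, so (3.13) is at most $-\eta_0$ for some $\eta_0=\eta_0(\chi)>0$.

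It remains to choose one set $X$ which resembles every $G_M$ somewhere. Let $K\in\mathbb N$, and let $G_M'$ be obtained by rounding each point of $G_M$ down to $K^{-1}\mathbb Z$. This set is still $1$-separated. Suppose that $X$ coincides with $G'_M$ on an interval of length $K$, and choose $x_0$ within $3/2$ of its midpoint. We have
$$
|F(x)|+|F'(x)|\le\frac{c(\chi)}{1+(x-x_0)^2}.
$$
Both the rounding and the points outside the interval therefore change the sum by $O(1/K)$, that is,
$$
\Big|\sum_{x\in X}F(x)-\sum_{x\in G_M}F(x)\Big|\le\frac{c'(\chi)}K .
$$
Fix $K=K(\chi)$ with $(\chi-1)c'(\chi)/(2K)<\eta_0$. Then (3.12) fails, and $T$ has no embedding of size $M$.

Consider the intervals $J_i=[(2i-1)K,\,2iK]$ for $1\le i\le(n-1)/(4K)$. In each of them choose, independently and uniformly, one of the $1$-separated subsets of $J_i\cap K^{-1}\mathbb Z$. Let $X_0$ be the union of these subsets, and let $X=(X_0\cup-X_0)+n\mathbb Z$. This set is symmetric, $n$-periodic and $1$-separated.

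For each $M$ and $i$, the event $X\cap J_i=G'_M\cap J_i$ has probability at least $2^{-K^2-1}$. The probability that some $M$ has no matching interval is thus at most
$$
Qn\,\big(1-2^{-K^2-1}\big)^{\lfloor(n-1)/(4K)\rfloor},
$$
which is less than one for large $n$. ∎

**Remark 3.6.** Some restriction on $n$ is needed in (ii), since a real symmetric $2\times2$ Toeplitz matrix is already circulant. Part (i) has no unconditional analogue for $d\ge2$, because some positive definite two-level Toeplitz matrices have no positive definite extension at all [17].

## 4. Further analyses

In this section we extend the analysis of padding to covariances with a heavy tail, and to the Gaussian covariance.

### 4.1. Long-range covariances

Assume (2.1), (2.3) and $\mathcal C(x)\sim a_0\|x\|^{-\beta}$ as $\|x\|\to\infty$, with $a_0,\beta>0$. Karamata's Tauberian theorem and the monotone density theorem [3] give
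$$
\mu((0,t])\sim\frac{a_0\,t^{\beta/2}}{\Gamma(1+\beta/2)}\quad(t\to0),\qquad
\int te^{-tz}\mu(dt)\sim\frac{a_0\beta}2z^{-\beta/2-1}\quad(z\to\infty). \tag{4.1}
$$
The second relation and (3.1) imply
$$
\Phi(\ell)\sim a_0\beta\,\ell^{d-2-\beta}\int_{[-1,1]^{d-1}}(1+\|y\|^2)^{-\beta/2-1}dy. \tag{4.2}
$$

**Proposition 4.1.** *If $\beta\le d-2$ and $h$ is small, then no $\ell\ge\ell_0$ is admissible. If $\beta>d-2$, then Theorem 3.2(ii) holds without the integrability assumption.*

*Proof.* For $\beta\le d-2$, relation (4.2) gives $\inf_{\ell\ge\ell_0}\Phi(\ell)>0$, and Theorem 3.2(i) applies. For $\beta>d$ the covariance is integrable.

Let $d-2<\beta\le d$. Integrability was used only for $\pi/\ell\le\omega_1\le1$, and we still have $\ell\to\infty$. In this frequency range $S^\ell(\omega)\ge c\,\omega_1^{\beta-d}$. For small $\omega_1$ this follows from (4.1) by restricting $\mu$ to $(\omega_1^2,2\omega_1^2]$, and otherwise it follows from (2.4). On the other hand, (4.2) gives
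$$
\Psi/D\le c\,\omega_1^{\beta-d}\,j_1^{\,d-2-\beta}.
$$
By (3.2), we have $\Lambda(\omega)>0$ as soon as $j_1$ exceeds a fixed number. Finitely many $j$ remain.

If $\beta=d$, then for these $j$ the quantity $\Psi/D$ is bounded, while $S^\ell(\omega)\ge c\int_{t\ge\ell^{-2}}t^{-d/2}\mu(dt)\to\infty$. So (3.2) applies again.

If $\beta<d$, let $B=[-1,1]^d$, $u(x)=\|x\|^{-\beta}$ and $e_j(x)=\prod_i\cos\pi j_ix_i$. Then
$$
\ell^{\beta-d}\Lambda(\omega)=m^{-d}\sum_k\ell^\beta\,\mathcal C(\ell k/m)\,e_j(k/m)\ \longrightarrow\ a_0\int_Bu\,e_j .
$$
Indeed, the term $k=0$ tends to zero, and the other summands are dominated by $c\,u(k/m)$.

The function $1-e_j$ is nonnegative, is $O(\|x\|^2)$ at the origin, and has vanishing normal derivative on $\partial B$. Apply Green's formula outside a small ball around the origin. The inner boundary terms vanish in the limit because $\beta<d$, and we get
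$$
\pi^2\|j\|^2\int_Bu\,e_j=\int_B(1-e_j)\,\Delta u-\int_{\partial B}(1-e_j)\,\partial_nu .
$$
This is positive, since $\Delta u=\beta(\beta+2-d)\|x\|^{-\beta-2}>0$ and $\partial_nu<0$. ∎

For the Cauchy covariance with $\beta>d-2$, both $\ell_-$ and $\ell_+$ therefore have the exact order $h^{-(a+d-2)/(\beta+2-d)}$. For $d=3$ and $\beta\le1$, enlarging the box never succeeds on a fine grid.

### 4.2. Gaussian covariance

The covariance $\mathcal C(x)=e^{-\|x\|^2/(2\rho^2)}$ violates (2.3). Here Theorem 2.1 locates the threshold within four grid points.

**Proposition 4.2.** *Let $\zeta=h/\rho$ be sufficiently small, and put*
$$
m_*=\frac\pi{\zeta^2}-\frac1\pi\log\frac1\zeta .
$$
*In every dimension, the padded embedding is positive definite if $m\ge m_*$. It has a negative eigenvalue if $2/\zeta\le m\le m_*-4$.*

*Proof.* The eigenvalues are products of values of $p_t$, and $p_t(0)>0$. It thus suffices to take $d=1$. Scale so that $h=1$ and $t=\zeta^2/2$, and omit the index $t$. With $\Xi=\zeta^{-1}e^{-\pi^2/(2\zeta^2)}$ we have $g(m_*-z)=(1+o(1))e^{\pi z}\,\Xi$ for fixed $z$, as $\zeta\to0$.

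Let $m\ge m_*$. For every $\omega\in[0,\pi]$ we have $s(\omega)\ge\sqrt{2\pi}\,\Xi$ and
$$
|q(\omega)|\le g(m)\sum_{k\in\mathbb Z}e^{-\zeta^2m|k|}\le\big(\coth\tfrac\pi2+o(1)\big)\,\Xi .
$$
Since $\coth\frac\pi2<\sqrt{2\pi}$, formula (2.8) gives $p(\omega)>0$.

Now let $2/\zeta\le m\le m_*-4$. Take the even index $j\in\{m-1,m\}$ and $\omega=\pi j/m$. Then
$$
s(\omega)\le3\sqrt{2\pi}\,e^{\pi^2/(\zeta^2m)}\,\Xi .
$$
The function $g$ is convex on $[m,\infty)$. Keeping only the first term in (A.5), we get
$$
q(\omega)\ge\min_{[m,m+2]}g''\ge\tfrac34\,\zeta^4m^2\,g(m+2).
$$
If $m\le3\zeta^{-2}$, these bounds give $\zeta^2\log q\ge-9/2-o(1)$ and $\zeta^2\log s\le-\pi^2/2+o(1)$. If $m\ge3\zeta^{-2}$, they give $q\ge(\frac{27}4e^{2\pi}-o(1))\,\Xi$ and $s\le3\sqrt{2\pi}\,e^{\pi^2/3}\,\Xi$. In both cases $p=s-q<0$. ∎

**Remark 4.3.** The critical half-period is thus asymptotic to $\pi\rho^2/h$. A sufficient size of the same order is stated in [11], and in the arXiv version of [12, Theorem 12] it carries the factor $\sqrt2$. For the normalization used here, the factor cannot be smaller than $\pi$. Relative to the largest eigenvalue, the negative ones are $O(e^{-\ell^2/(2\rho^2)})$, so rounding errors soon hide them.

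## 5. Numerical illustration

We compare Theorem 3.2 with a case which has a closed form. The values below are roots of two scalar equations. No simulation is involved, and no proof depends on them.

Let $d=1$, $\nu=3/2$ and $\kappa=1$, so that $\mathcal C(x)=(1+|x|)e^{-|x|}$. Then $\alpha=2$, $b=4$ and $\Phi(\ell)=\ell e^{-\ell}$. Moreover,
$$
(1-\cos\xi)Z(\xi)=\frac{2+\cos\xi}{24\sin^2(\xi/2)},
$$
which gives $\xi_*=\pi$ and $A=1/24$. The predicted threshold is the larger root of $\ell e^{-\ell}=h^2/6$.

For even $m$, summing geometric series gives the critical eigenvalue exactly:
$$
\Lambda(\pi/h)=h\tanh\frac h2\,\Big[(1-e^{-\ell})\Big(1-\frac h{\sinh h}\Big)-\ell e^{-\ell}\Big].
$$
Since $1-h/\sinh h\sim h^2/6$, this confirms the constant. The agreement is already close on coarse grids.

| $h$ | $\ell$ at which the exact eigenvalue changes sign | predicted threshold |
|---|---|---|
| 1 | 3.07 | 2.83 |
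| 0.5 | 4.78 | 4.73 |
| 0.1 | 8.54 | 8.54 |

The expansion (3.10) converges more slowly, and gives $7.92$ at $h=0.1$. To choose a padding in practice, it is better to solve $\Phi(\ell)=Abh^{2\alpha-2}$ directly.

## 6. Conclusions

We have determined how large a circulant embedding must be, by relating it to a folded covariance. For padding, the threshold is reached when the flux through one face of the box equals $Abh^{2\alpha-2}$. The box must therefore grow logarithmically in $1/h$ for Matérn covariances and algebraically for Cauchy covariances. For sufficiently heavy tails in $d\ge3$, no box is large enough. With free entries, the worst-case size for large $n$ is $n(\frac\pi2\sqrt\chi+O(1))$, independently of the block size.

Our padding results are asymptotic in $h$ for a fixed isotropic covariance. Thresholds which are uniform in $\nu$, and anisotropies not aligned with the grid, are not covered here.

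## Appendix A. Auxiliary results

We collect the one-dimensional estimates used in Corollary 3.1. The proof of (A.4) uses the Gaussian case of the logarithmic subadditivity employed in [13].

**Lemma A.1.** *Let $t>0$, $\ell=mh$ and $\omega=\pi j/\ell$ with $1\le j\le m$. With an absolute constant $c$,*
$$
|D(\omega)q_t(\omega)-\gamma_t|\le24\,\gamma_t\min\Big\{1,\frac{1+t\ell^2}{\omega\ell}\Big\}, \tag{A.1}
$$
$$
D(\omega)\,s_t(\omega)\,e^{-t\ell^2}\le\frac{c\,\gamma_t}{\omega\ell}, \tag{A.2}
$$
$$
|p_t(\omega)|\le\min\{p_t(0),\pi/\omega\},\qquad|p_t(0)-v_t|\le h. \tag{A.3}
$$
*Moreover, for all $\omega_2,\dots,\omega_d\in\frac\pi\ell\{0,\dots,m\}$, and with $c_d$ depending only on $d$,*
$$
\prod_{i\ge2}p_t(\omega_i)\ge\mathbf 1_{\{t\ell^2\ge1\}}\prod_{i\ge2}s_t(\omega_i)-c_d\,e^{-t\ell^2}p_t(0)^{d-1}. \tag{A.4}
$$

*Proof.* Put $\xi=h\omega$, $y_k=g_t(\ell+kh)$ and $z_k=y_{k+1}-2y_k+y_{k-1}$. Then $\sum_{k\ge1}z_k=y_0-y_1$, and two summations by parts give
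$$
hD(\omega)q_t(\omega)=y_0-y_1-\sum_{k\ge1}z_k\cos k\xi=\sum_{k\ge1}z_k(1-\cos k\xi). \tag{A.5}
$$
Let $V=\int_\ell^\infty|g_t'''|$. A change of variables shows that
$$
V\le t\int_{\ell\sqrt t}^\infty(12x+8x^3)e^{-x^2}dx\le\frac{5(1+t\ell^2)}\ell\,\gamma_t .
$$
We have $\sum_{k\ge1}|z_{k+1}-z_k|\le h^2V$, and the partial sums of $\cos k\xi$ are bounded by $1/\sin(\xi/2)\le\pi/\xi$. Abel summation therefore gives
$$
\Big|\sum_{k\ge1}z_k\cos k\xi\Big|\le\frac{\pi hV}\omega .
$$
Since $|g_t''|\le V$ on $[\ell,\infty)$, we also have $|(y_0-y_1)/h-\gamma_t|\le hV/2\le\pi V/(2\omega)$. Together these bounds give
$$
|Dq_t-\gamma_t|\le\frac{3\pi V}{2\omega}\le24\,\gamma_t\,\frac{1+t\ell^2}{\omega\ell}.
$$
If $t\ell^2\le1$, the last fraction is less than one, and (A.1) follows. If $t\ell^2>1$, then $g_t$ is convex on $[\ell,\infty)$. In that case $z_k\ge0$ and $y_0-y_1\le h\gamma_t$, so (A.5) gives $0\le Dq_t\le2\gamma_t$. This completes the proof of (A.1).

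For (A.2), use $e^{-x}\le cx^{-3/2}$ and $|\omega+2\pi r/h|\ge(2|r|-1)\omega$ for $r\ne0$. We obtain $s_t(\omega)\le ct\omega^{-3}$, and the claim follows from $D\le\omega^2/2$.

The bound $|p_t(\omega)|\le p_t(0)$ is immediate. Since $g_t$ decreases from $g_t(0)=1$, the quantity $p_t(\omega)/h$ is a convex combination of Dirichlet kernels and of the sum of $\cos k\xi$ over a full period. The former are bounded by $\pi/\xi$ and the latter vanishes. Furthermore, $p_t(0)$ is the trapezoidal rule for $v_t$. By monotonicity, its error is at most $h/2$ on each half of $[-\ell,\ell]$. This proves (A.3).

For $t\ell^2<1$, inequality (A.4) follows from $|p_t|\le p_t(0)$. Let $t\ell^2\ge1$. Since $g_t(\ell+x)\le g_t(\ell)g_t(x)$ for $x\ge0$, formula (2.8) gives
$$
|s_t(\omega_i)-p_t(\omega_i)|\le q_t(0)\le e^{-t\ell^2}s_t(0).
$$
At frequency zero this implies $s_t(0)\le2p_t(0)$. All factors in (A.4) are bounded in modulus by $s_t(0)$, and exchanging them one at a time proves the claim. ∎
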